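\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\aw}{\mathsf{AW}[*]}
\DeclareMathOperator{\inter}{int}

\title{First-Order Logic and Twin-Width for\\ Translates of Convex and Polygonal Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is \emph{delineated} if, among its hereditary subclasses, bounded twin-width coincides with monadic dependence, the dividing line for tractable first-order model checking. Geniet, Kim, and Meijer [SoCG '26] proved delineation for circular arcs and for axis-parallel segments with finitely many lengths, and asked about other shapes.

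We classify all sets of convex shapes, in all dimensions $d\ge2$. Trivial cases aside, the intersection graphs of their non-degenerate translates are delineated if and only if $d=2$, there are finitely many shapes, and all two-dimensional differences $A-B$ of shapes are polygons with the same outer normals. In particular, the translates of a convex body are delineated exactly when the body is a polygon. We also give an exact criterion for finite sets of polygons which need not be convex.
\end{abstract}

\section{Introduction}

In \emph{first-order (FO) model checking}, the input is a graph $G$ and a sentence $\phi$, and one must decide whether $\phi$ holds in $G$. The problem is \emph{fixed parameter tractable} (FPT) on a class if one algorithm solves it there in time $f(|\phi|)\cdot|G|^{O(1)}$.\footnote{As in \cite{DMT26}, we do not require $f$ to be computable.} Dreier, Mählmann, and Toruńczyk \cite{DMT24,DMT26} showed that, if $\fpt\ne\aw$, a hereditary class has this property exactly when it is \emph{monadically dependent}.

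Bounded \emph{twin-width} \cite{tww1} implies monadic dependence, and is in general much stronger. Following Bonnet, Chakraborty, Kim, Köhler, Lopes, and Thomassé \cite{tww8}, a hereditary class is \emph{delineated} if all its monadically dependent hereditary subclasses have bounded twin-width. Examples include interval graphs \cite{tww8} and circle graphs \cite{HP}. The main theorem of Geniet, Kim, and Meijer \cite{GKM} adds circular arc graphs, and intersection graphs of non-degenerate axis-parallel segments whose lengths come from a fixed finite set. They show that several relaxations of these hypotheses destroy delineation. They expect their method to extend to axis-parallel unit squares, and ask about rotated squares, rectangles, and disks.

We determine exactly which convex shapes give delineated classes. A \emph{shape} is a non-empty compact subset of $\R^d$, and we do not distinguish a shape from its translates. Two translates $A+p$ and $B+q$ meet if and only if $q-p$ lies in $A-B=\{a-b: a\in A,\ b\in B\}$. A finite family of translates is \emph{non-degenerate} if $q-p$ is not on the boundary of $A-B$ for any two of its members. For a set of shapes $\Sc$, let $\Gc(\Sc)$ be the class of intersection graphs of non-degenerate families of translates of shapes in $\Sc$. For axis-parallel segments, these are the classes studied in \cite{GKM}. For convex shapes with non-empty interior, non-degeneracy is no restriction. We call $\Sc$ \emph{trivial} if all sets $A-B$ have empty interior; the graphs in $\Gc(\Sc)$ are then edgeless.

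\begin{theorem}\label{thm:convex}
Let $d\ge2$, and let $\Sc$ be a non-trivial, possibly infinite, set of convex shapes in $\R^d$. Then $\Gc(\Sc)$ is delineated if and only if
\begin{enumerate}[nosep]
\item $d=2$,
\item $\Sc$ is finite, and
\item the sets $A-B$ with $A,B\in\Sc$ that have non-empty interior are polygons, all with the same set of outer unit normals.
\end{enumerate}
\end{theorem}

Convexity can be dropped for polygonal shapes. A shape in the plane is \emph{polygonal} if it is a finite union of points, segments, and triangles. It is a \emph{region} if it is a finite union of triangles, and \emph{pure} if it is a point, a segment, or a region. Write $D(A,B)$ for the closure of the interior of $A-B$. A vertex $v$ of $D(A,B)$ is a \emph{$\theta$-fold} if two of the sides incident to $v$ leave it into the same open half-plane bounded by the line $v+\R\theta$. We call $\Sc$ \emph{fold-free} if no $D(A,B)$ has a $\theta$-fold with $\theta$ parallel to a side of some $D(A',B')$, where $A,B,A',B'$ range over $\Sc$.

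\begin{theorem}\label{thm:polygonal}
Let $\Sc$ be a finite set of polygonal shapes. If $\Sc$ is fold-free, then $\Gc(\Sc)$ is delineated. If the shapes of $\Sc$ are pure, the converse holds too.
\end{theorem}

Here are some special cases.

\begin{corollary}\label{cor:examples}
Let $L$ be a non-empty set of positive reals.
\begin{enumerate}[nosep]
\item For a convex body $K\subset\R^d$ with $d\ge2$, the homothets of $K$ with ratios in $L$ are delineated if and only if $K$ is a polygon and $L$ is finite.
\item Axis-parallel segments with lengths in $L$ are delineated if and only if $L$ is finite.
\item Any finite set of shapes, each a finite union of axis-parallel segments and rectangles, is delineated.
\item Unit squares with two or more orientations are not delineated. Neither is $\{T,-T\}$ for a triangle $T$, although $\{T\}$ is.
\end{enumerate}
\end{corollary}

Thus translates of any convex polygon are delineated, while unit disks and unit cubes are not. The `if' part of item~2 is the theorem of \cite{GKM} on segments. Our proof also applies to circular arcs, so the next statement contains all three cases of the main theorem of \cite{GKM}. Transversal pairs are defined in Section~\ref{sec:fo}.

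\begin{theorem}\label{thm:algo}
Let $\Dc$ be either $\Gc(\Sc)$, for a finite fold-free set $\Sc$ of polygonal shapes, or the class of circular arc graphs. For a hereditary class $\Cc\subseteq\Dc$, the following are equivalent:
\begin{enumerate}[nosep]
\item $\Cc$ has bounded twin-width;
\item $\Cc$ is monadically dependent;
\item for some $k$, no graph of $\Cc$ contains a transversal pair $T_k$.
\end{enumerate}
If $\fpt\neq\aw$, they are also equivalent to FO model checking being FPT on $\Cc$.
\end{theorem}

Thanks to \cite{DMT26}, the last statement needs no geometric representation in the input. For the same reason, each of our non-delineated classes has a hereditary subclass with unbounded twin-width and FPT model checking.

\paragraph*{Overview of the proof.}
Like \cite{tww8,GKM}, we order the vertices, and show that the ordered graph has small twin-width unless it contains a large transversal pair. In \cite{GKM}, segments are pushed down and to the left until they are blocked, and then sorted lexicographically within unit squares. A grid of endpoints gives a transversal pair because each segment is blocked in both coordinates. With three or more side directions, there are more coordinates to control than degrees of freedom, and this argument no longer applies.

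We use a quadtree ordering instead. Its key property is that a grid formed by this ordering and one coordinate must be extremely \emph{thin}, so that all other coordinates order its columns in the same way. From a high-rank division of the adjacency matrix, we obtain such a grid together with vertices separating its rows. It then suffices that each point be blocked in \emph{some} direction transverse to the grid, which two degrees of freedom do guarantee. In the absence of folds, the blocking vertices separate the columns.

For the negative results, we realise variants of a graph from \cite{GKM}: two half-graphs joined by long paths along an arbitrary permutation. We show that each of curvature, a third dimension, a fold, and an infinite supply of convex shapes allows this.

\paragraph*{Open problems.}
We do not know whether the converse in Theorem~\ref{thm:polygonal} holds for shapes that are not pure, and we do not treat curved non-convex shapes. We have not optimised the bound on twin-width in terms of the largest transversal pair; is it single-exponential? Finally, our algorithm for finding contraction sequences still needs a representation.

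\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Two vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

\subsection{Grids}

A \emph{$t$-grid} in a 0--1 matrix is a family $(e_{i,j})_{i,j\in[t]}$ of 1-entries such that $e_{i,j}$ has a smaller first index than $e_{i',j'}$ whenever $i<i'$, and a smaller second index whenever $j<j'$.

\begin{theorem}[Marcus and Tardos \cite{MT}]\label{thm:MT}
For every $t$ there is $c_t$ such that every $N\times N$ 0--1 matrix with at least $c_tN$ ones has a $t$-grid.
\end{theorem}

\subsection{Twin-width}

A \emph{contraction sequence} starts from the partition of the vertices into singletons, and merges two parts at a time until one remains. It has \emph{width} at most $w$ if, at all times, each part is complete or anticomplete to all but at most $w$ other parts. The \emph{twin-width} is the least possible width. In an ordered graph, two parts that interleave in the ordering also count among the $w$ exceptions. Hence forgetting the ordering cannot increase twin-width.

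A \emph{rank-$K$ division} of an ordered graph consists of two partitions $R_1<\dots<R_K$ and $S_1<\dots<S_K$ of its vertices into intervals, such that each \emph{zone} $R_i\times S_j$ of the adjacency matrix has at least $K$ distinct rows or at least $K$ distinct columns.

\begin{theorem}[\cite{tww4}]\label{thm:rank}
For each $K$, the ordered graphs with no rank-$K$ division have bounded twin-width. Given an ordered graph of twin-width $w$, a contraction sequence of width bounded by a function of $w$ can be found in FPT time.
\end{theorem}

\subsection{First-order logic}\label{sec:fo}

A \emph{transduction} colours the vertices arbitrarily with a fixed number of colours, redefines the edges by a fixed FO formula, and takes an induced subgraph. A class is \emph{monadically dependent} if no transduction produces all graphs from it. Transductions compose, so they preserve monadic dependence.

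A \emph{transversal pair} $T_k$ in a graph consists of distinct vertices $a_i,b_{i,j},c_j$ for $i,j\in[k]$, such that $a_sb_{i,j}$ is an edge exactly when $s\le i$, and $b_{i,j}c_s$ is an edge exactly when $j\le s$. Other adjacencies are arbitrary. A class has \emph{bounded local clique-width} if, for each $r$, the subgraphs induced by balls of radius $r$ in its graphs have bounded clique-width. We use the following known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[nosep,label=(\alph*)]
\item Transductions preserve bounded twin-width, and permutation graphs have unbounded twin-width. Thus classes of bounded twin-width are monadically dependent \cite{tww1}.
\item A class whose graphs contain arbitrarily large transversal pairs is not monadically dependent \cite{tww8,GKM}.
\item Classes of bounded local clique-width are monadically dependent \cite{GT,localcw}.
\item FO model checking is FPT on every monadically dependent class \cite{DMT26}, and $\aw$-hard on every other hereditary class \cite{DMT24}.
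\end{enumerate}
\end{theorem}

\subsection{Geometric graphs}

Recall that $D(A,B)$ is the closure of the interior of $A-B$, so that $D(B,A)=-D(A,B)$. We call $A$ and $B$ \emph{partners} if $D(A,B)\ne\varnothing$. If two partners are both convex or both pure, then $D(A,B)=A-B$.

A \emph{configuration} is a finite family of pairs $(A,p)$, with $A\in\Sc$ and $p\in\R^d$, such that $q-p\notin\partial D(A,B)$ for any two members $(A,p)$ and $(B,q)$. They are adjacent if $q-p\in D(A,B)$. A small generic perturbation turns a configuration into a non-degenerate family with the same graph. Hence $\Gc(\Sc)$ is the class of graphs of configurations.

For convex shapes, allowing partners to touch gives no further graphs. Indeed, put the origin in the relative interior of each shape, and multiply all positions by $1-\eps$.

For polygonal shapes, $\partial D(A,B)$ is a finite union of segments. Its \emph{vertices} are the points near which it is not a single straight line, and they cut it into \emph{sides}. The sectors around a vertex lie alternately inside and outside $D(A,B)$.

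\section{Delineation of Wedge Graphs}\label{sec:wedge}

This section proves one result from which all our positive statements follow. Fix a finite set $\Delta$ of at least two pairwise non-parallel vectors of $\R^2$. A \emph{$\Delta$-form} is a non-zero linear form vanishing on some $\theta\in\Delta$.

\begin{definition}
For $e\in\{1,2\}$, let $\alpha_e(p,q)=f_e(p)+g_e(q)+\kappa_e$, where $f_e,g_e$ are $\Delta$-forms and $\kappa_e\in\R$.
\begin{itemize}[nosep]
\item The function $\min(\alpha_1,\alpha_2)$ is a \emph{wedge} if $f_1(\theta)f_2(\theta)\ge0$ and $g_1(\theta)g_2(\theta)\ge0$ for all $\theta\in\Delta$.
\item The function $\alpha_1\alpha_2$ is a \emph{cross} if $f_1(\theta)f_2(\theta)=g_1(\theta)g_2(\theta)=0$ for all $\theta\in\Delta$.
\end{itemize}
A \emph{rule} is a wedge or a cross. A wedge may have $\alpha_1=\alpha_2$.
\end{definition}

\begin{definition}
A \emph{$(\Delta,m)$-representation} of a graph $G$ consists of a point $p_v\in\R^2$ for each vertex $v$, a partition of $V(G)$ into \emph{cells} $X_1,\dots,X_r$, and $m$ strictly increasing partial maps from $[r]$ to $[r]$, such that:
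\begin{enumerate}[nosep,label=(W\arabic*)]
\item If there is an edge from $X_s$ to $X_t$, then one of the $m$ maps sends $s$ to $t$.
\item For any cells $X,Y$, possibly equal, consider the pairs $(u,v)\in X\times Y$ with $u\ne v$. Either all or none of them are edges, or there is a rule $\mu$, non-zero on all of them, such that the edges are exactly the pairs for which $\mu(p_u,p_v)$ has one fixed sign.
\end{enumerate}
\end{definition}

We write $f(u)$ for $f(p_u)$, $\mu(u,v)$ for $\mu(p_u,p_v)$, and so on. Exchanging the arguments of a rule for $(X,Y)$ gives a rule for $(Y,X)$, and we do so freely.

\begin{theorem}\label{thm:wedge}
For all $\Delta,m,k$, the graphs that have a $(\Delta,m)$-representation and contain no $T_k$ have bounded twin-width. For fixed $\Delta,m,k$, a contraction sequence of bounded width can be computed in polynomial time from a representation with rational data.
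\end{theorem}

After changing some signs, the vectors of $\Delta$ lie in an open half-plane. After a linear change of coordinates, we may therefore assume that \emph{both coordinates of each $\theta\in\Delta$ are positive}. By scaling and translating, we also assume that all points $p_v$ lie in $[0,1]^2$.

\subsection{Pinning the points}

The next lemma plays the role of minimisation in \cite{GKM}. The \emph{guard} of a wedge is the wedge itself. A cross $\alpha_1\alpha_2$ has two guards, the wedges $\min(\alpha_1,\alpha_1)$ and $\min(\alpha_2,\alpha_2)$. Moving the points without changing the sign of any guard preserves the representation. The cells are kept as they are.

\begin{lemma}\label{lem:pin}
The points can be moved within $[0,1]^2$, preserving the representation, so that the following hold for some $\eta>0$.
\begin{enumerate}[nosep,label=(P\arabic*)]
\item Each guard has absolute value at least $\eta$ on all pairs to which its rule applies.
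\item For each vertex $u$ with $p_u\in(0,1)^2$ and each $\theta\in\Delta$, there are a vertex $a\ne u$ and a guard $\min(\alpha_1,\alpha_2)$ for the cells of $u$ and $a$ such that
\[ \alpha_2(u,a)\ge\alpha_1(u,a)\in\{-\eta,\eta\}\qquad\text{and}\qquad f_1(\theta)\ne0. \]
\end{enumerate}
For rational data, this takes polynomial time.
\end{lemma}

\begin{proof}
Choose $\eta$ so that (P1) holds initially. We consider linear equations in the $2|V(G)|$ coordinates of the points. An equation $\alpha_e(u,v)=c$, with $c\in\{-\eta,\eta\}$, is \emph{tight} if both $\alpha_e$ and its guard currently take the value $c$ on $(u,v)$. An equation stating that a coordinate equals $0$, or equals $1$, is tight if it currently holds.

Suppose that the tight equations have more than one solution. Move the points along a line of solutions, until a further equation first becomes tight. This must happen, because some coordinate varies. Up to that time, the points stay in $[0,1]^2$. A guard with a tight equation keeps its value, since its other term cannot drop below that value without becoming tight. A guard with no tight equation has absolute value above $\eta$, and cannot reach $\pm\eta$ earlier. So (P1) and all signs are preserved, and tight equations stay tight.

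After $O(|V(G)|^2)$ such steps, the tight equations have a unique solution. Moving $p_u$ alone in direction $\theta$ then violates one of them, which gives (P2).

For rational data, each step can use an integer direction vector of polynomial bit-size. It multiplies the common denominator of the coordinates by an integer of polynomial bit-size. The total time is thus polynomial.
\end{proof}

From now on, the representation satisfies (P1) and (P2).

\subsection{Ordering the vertices}

A \emph{dyadic square} is a set $2^s([i,i+1)\times[j,j+1))$ with $s,i,j\in\Z$. Starting from $[0,2)^2$, recursively order the four quarters of each dyadic square as lower left, upper left, lower right, upper right. This is the Z-order of Morton \cite{Morton}. Order $V(G)$ first by the index of the cell, and then by the Z-order of the points, breaking ties arbitrarily. Within each cell, this ordering $<$ has two properties.
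\begin{enumerate}[nosep,label=(Z\arabic*)]
\item The vertices whose points lie in a given dyadic square form an interval.
\item If both coordinates of $p_v-p_u$ are positive, then $u<v$.
\end{enumerate}

Let $\theta\in\Delta$, and let $y$ be a non-zero linear form vanishing on $\theta$. A \emph{$y$-grid} of size $t$ is a family $(u_{i,j})_{i,j\in[t]}$ of vertices of one cell such that
\[ u_{i,j}<u_{i',j'}\ \text{ if } i<i',\qquad\text{and}\qquad y(u_{i,j})<y(u_{i',j'})\ \text{ if } j<j'. \]
The index $i$ gives the \emph{column}, and $j$ the \emph{row}. The grid is \emph{thin} if $f(u_{i,j})<f(u_{i',j'})$ whenever $i<i'$ and $f$ is a $\Delta$-form with $f(\theta)>0$.

\begin{lemma}\label{lem:thin}
There is an integer $\gamma\ge2$, depending only on $\Delta$, such that any $y$-grid becomes thin after deleting its first and last rows and keeping only every $\gamma$-th column.
\end{lemma}

\begin{proof}
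Normalise $\theta$ and $y$ so that $x=\ip{\theta}{\cdot}$ and $y$ are orthonormal coordinates. There is $\lambda\ge1$, depending only on $\Delta$, with the following property. Any vector $w$ with $x(w)>\lambda|y(w)|$ has positive coordinates in the standard basis, and satisfies $f(w)>0$ for all $\Delta$-forms with $f(\theta)>0$.

Let $H=\min_i y(u_{i,t})-\max_i y(u_{i,1})>0$, and call $u_{i,j}$ \emph{inner} if $1<j<t$. The $y$-values of inner vertices differ by less than $H$. By (Z2), inner vertices $u<u'$ therefore satisfy
\begin{equation}\label{eq:almost}
x(u')\ge x(u)-\lambda H.
\end{equation}
Let $h$ be a power of two with $H/4<h\le H/2$. Each column has diameter at least $H$, so no dyadic square of side $h$ contains a whole column. By (Z1), such a square meets at most two columns.

Now let $u,u'$ be inner vertices in columns $i<i'$, and suppose that $x(u')-x(u)\le\lambda H$. By \eqref{eq:almost}, the inner vertices of all columns strictly between $i$ and $i'$ lie in one rectangle of size $3\lambda H\times H$. This rectangle meets at most $c$ dyadic squares of side $h$, where $c$ depends only on $\lambda$. Hence $i'-i-1\le2c$.

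Take $\gamma=2c+2$. If $i'-i\ge\gamma$, then $x(u')-x(u)>\lambda H>\lambda|y(u')-y(u)|$, and the choice of $\lambda$ concludes the proof.
\end{proof}

\subsection{From high rank to thin grids}

Consider a rule for cells $(X,Y)$, with terms $\alpha_1,\alpha_2$. For a wedge, a pair $(u,v)\in X\times Y$ of distinct vertices is \emph{$e$-relevant} if $\alpha_{3-e}(u,v)>0$. For a cross, every such pair is $e$-relevant. The \emph{$e$-interval} of $(u,v)$ is the closed interval with endpoints $f_e(u)$ and $-g_e(v)-\kappa_e$. The order of these two endpoints gives the sign of $\alpha_e(u,v)$. Exchanging $X$ and $Y$ applies the same reflection to all $e$-intervals.

\begin{lemma}\label{lem:zone}
Let $R\subseteq X$ and $S\subseteq Y$ be disjoint. Suppose that the adjacency matrix of $R\times S$ has more than $4n^2$ distinct rows or more than $4n^2$ distinct columns. Then, for some $e$, there are $n$ $e$-relevant pairs in $R\times S$ with pairwise disjoint $e$-intervals.
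\end{lemma}

\begin{proof}
Suppose not. For intervals, the piercing number equals the packing number. So for each $e$, fewer than $n$ points meet all $e$-intervals of $e$-relevant pairs in $R\times S$. These points and the open gaps that they leave partition $\R$ into fewer than $2n$ classes. Give $u\in R$ the $e$-class containing $f_e(u)$, and $v\in S$ the one containing $-g_e(v)-\kappa_e$.

An $e$-relevant pair has $\alpha_e\ne0$, and its $e$-interval is not contained in a gap. Its two vertices thus have different $e$-classes. For a cross, the classes therefore determine the signs of $\alpha_1$ and $\alpha_2$. A wedge is positive on $(u,v)$ if and only if, for both values of $e$, the $e$-class of $u$ is strictly above that of $v$. In either case, the row or column of a vertex is determined by its two classes, a contradiction.
\end{proof}

A \emph{witnessed grid} consists of a rule for cells $(X,Y)$, an $f_1$-grid $(u_{i,j})$ in $X$, and vertices $v_{i,j}\in Y$ outside this grid, such that:
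\begin{itemize}[nosep]
\item each pair $(u_{i,j},v_{i,j})$ is $1$-relevant, and
\item for $j<j'$, the $1$-interval of $(u_{i,j},v_{i,j})$ lies strictly below that of $(u_{i',j'},v_{i',j'})$.
\end{itemize}

\begin{lemma}\label{lem:witnessed}
For each $t\ge2$ there is $K$, depending only on $\Delta,m,t$, such that if $(G,<)$ has a rank-$K$ division, then there is a thin witnessed grid of size $t$.
\end{lemma}

\begin{proof}
Let $N\ge16c_{\gamma t}^2$ be a multiple of $4$, let $M=m(N+1)+1$, and let $K>\max(2M,4N^4)$.

\emph{Reduction to two cells.} One of the prefixes $R_1\cup\dots\cup R_M$ and $S_1\cup\dots\cup S_M$ contains the other. The smaller one is disjoint from the last $M$ intervals of the other partition. After renumbering, we thus have pairwise disjoint intervals $R_1<\dots<R_M$ and $S_1<\dots<S_M$ from the division.

Pick an edge in each of the $m+1$ zones $R_i\times S_{M+1-i}$ with $i\equiv1\pmod{N+1}$. Two of these edges, say $uv$ and $u'v'$ with $u<u'$ and $v>v'$, use the same map in (W1). As this map is strictly increasing, $u$ and $u'$ lie in one cell $X$, and $v$ and $v'$ lie in one cell $Y$. Cells are intervals, so $X$ contains $N$ of the $R_i$, and $Y$ contains $N$ of the $S_j$. We keep only these. Adjacency between $X$ and $Y$ is not constant, so it is given by a rule.

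\emph{Choosing disjoint intervals.} Apply Lemma~\ref{lem:zone} with $n=N^2$ to each zone. For some $N^2/2$ zones it returns the same $e$, say $e=1$. We select one of the returned pairs in each of these zones, so that the selected $1$-intervals are pairwise disjoint. To do so, repeatedly select the remaining interval with the smallest right endpoint, and discard its zone and all intervals meeting it. Each other zone loses at most one interval per step, so none runs out.

\emph{Finding the grid.} Sort the selected pairs by their intervals, and cut the list into $N/2$ \emph{bands} of $N$ consecutive pairs. A band occupies $N$ distinct zones, so it meets at least $\sqrt N$ of the $R_i$, or at least $\sqrt N$ of the $S_j$. Exchanging $X$ and $Y$ if necessary, the former holds for at least $N/4$ bands. Form the matrix with a $1$ at $(i,b)$ if band $b$ meets $R_i$. It has at least $N^{3/2}/4\ge c_{\gamma t}N$ ones, and hence a $\gamma t$-grid by Theorem~\ref{thm:MT}. The corresponding pairs form a witnessed grid of size $\gamma t$. Lemma~\ref{lem:thin} gives a thin one of size $t$.
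\end{proof}

\subsection{Finding a transversal pair}

\begin{lemma}\label{lem:transversal}
If there is a thin witnessed grid of size $t=24k+13$, then $G$ contains $T_k$.
\end{lemma}

\begin{proof}
Let $y=f_1$, and let $\theta\in\Delta$ satisfy $y(\theta)=0$. A vertex \emph{splits} a part of the grid at row $j$ if it is complete to the rows on one side of $j$, and anticomplete to those on the other side. Splitting at a column is defined in the same way. If the vertex itself belongs to the grid, we ignore that entry.

\emph{Rows.} Let $i_0$ be the middle column, and put $c_j=v_{i_0,j}$. For $j'\ne j$ and every $i$, the order of the intervals shows that $\alpha_1(u_{i,j'},c_j)$ has the sign of $j'-j$. There are two cases for $\alpha_2$.
\begin{itemize}[nosep]
\item Suppose that $f_2(\theta)\ne0$. By thinness, on all columns on one side of $i_0$, the function $\alpha_2(\cdot,c_j)$ has the sign of $\alpha_2(u_{i_0,j},c_j)$. For a wedge, this sign is positive by relevance.
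\item Suppose that $f_2(\theta)=0$. Then $f_2$ is a multiple of $y$. Evaluating $f_1f_2$ on another vector of $\Delta$ shows that the rule is a wedge, and that the multiple is positive. So $\alpha_2(\cdot,c_j)>0$ on all rows above $j$.
\end{itemize}
In both cases, $c_j$ splits the left half or the right half of the grid at row $j$. For at least $t/4$ values of $j$, both the half and the side to which $c_j$ is complete are the same. Keep only these rows and this half, and renumber. At least $6k+3$ rows and $8k+1$ columns remain.

\emph{Columns.} Choose a row $j_0$ with at least $3k+1$ rows on each side. Let $i\in\{2,4,\dots,8k\}$ and $u=u_{i,j_0}$. Take a $\Delta$-form $f$ with $f(\theta)>0$. In the coordinates $(f,y)$, the four vertices $u_{i\pm1,j_0\pm1}$ lie in the four open quadrants around $u$. Thus $p_u$ is interior to their convex hull, and $p_u\in(0,1)^2$.

By (P2), there are a vertex $a_i$ and a guard $\mu'=\min(\alpha_1',\alpha_2')$ with $\alpha_2'(u,a_i)\ge\alpha_1'(u,a_i)=c\in\{-\eta,\eta\}$ and $f_1'(\theta)\ne0$. By (P1), the function $\mu'(\cdot,a_i)$ is negative on grid vertices where it is less than $c$, and positive where it is greater than $c$.

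Assume that $f_1'(\theta)>0$; the other case is its mirror image. By thinness, $\alpha'_1(\cdot,a_i)<c$ on the columns before $i$, so $\mu'(\cdot,a_i)$ is negative there. On the columns after $i$, we have $\alpha_1'(\cdot,a_i)>c$. As $\mu'$ is a wedge, $f_2'(\theta)\ge0$.
\begin{itemize}[nosep]
\item If $f_2'(\theta)>0$, then also $\alpha_2'(\cdot,a_i)>c$ on the columns after $i$.
\item If $f_2'(\theta)=0$, then $f_2'$ is a non-zero multiple of $y$. So $\alpha_2'(\cdot,a_i)>c$ on all rows above $j_0$, or on all rows below $j_0$.
\end{itemize}
Hence, if $\mu'$ is itself the rule, then $a_i$ splits at column $i$ either the part above $j_0$ or the part below $j_0$.

If instead $\mu'$ is a guard of a cross, we are in the first case, and $\mu'(\cdot,a_i)$ changes sign at column $i$ in all rows. The other factor of the cross is an affine function of $y$, because $f_1'(\theta)\ne0$. So it has constant sign above $j_0$ or below $j_0$, and the same conclusion holds.

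\emph{Conclusion.} Among the $4k$ values of $i$, choose $i_1<\dots<i_k$ that agree on the part which is split and on the side to which $a_i$ is complete. In that part, discard the at most $k$ rows containing some $a_{i_s}$, and take $2k+1$ remaining rows $j_1<\dots<j_{2k+1}$. Consider the $(k+1)\times(k+1)$ array with columns $i_1-1,i_1+1,i_2+1,\dots,i_k+1$ and rows $j_1,j_3,\dots,j_{2k+1}$.

Up to reversing the rows or the columns, $a_{i_s}$ is adjacent to exactly the columns of this array after the $s$-th one, and $c_{j_{2s}}$ to exactly its first $s$ rows. These $2k$ vertices lie outside the array. They are distinct, since their neighbourhoods in it differ. Deleting the first column and the last row leaves a $T_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Apply Lemma~\ref{lem:pin}, and define $<$ as above. If $G$ has no $T_k$, then by Lemmas~\ref{lem:witnessed} and~\ref{lem:transversal}, $(G,<)$ has no rank-$K$ division, for some $K$ depending only on $\Delta,m,k$. For rational data, $<$ is computable in polynomial time. Both claims follow from Theorem~\ref{thm:rank}.
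\end{proof}

\section{Delineation of Translates of Polygons}\label{sec:polygons}

We obtain a representation by cutting the plane into squares, as is done for unit segments in \cite{tww8,GKM}.

\begin{lemma}\label{lem:rep}
For every finite fold-free set $\Sc$ of polygonal shapes, there are $\Delta$ and $m$ such that all graphs in $\Gc(\Sc)$ have a $(\Delta,m)$-representation.
\end{lemma}

\begin{proof}
We may assume that $\Sc$ is non-trivial. Let $\Delta$ contain one vector for each direction of a side of some $D(A,B)$.

Consider a vertex of $D=D(A,B)$. It has an even number of incident sides. The line spanned by any one of them has at most one incident side in each of its open half-planes. So there are two or four incident sides, and if there are four, they form two crossing lines. In that case a third direction in $\Delta$ would give a fold, so $|\Delta|=2$.

If there are two incident sides, then $D$ or its complement is locally a convex angle $\{l_1>0,\ l_2>0\}$, up to its boundary. Here $l_1,l_2$ are affine functions, whose linear parts $g_1,g_2$ are $\Delta$-forms. If $g_1(\theta)g_2(\theta)<0$ for some $\theta\in\Delta$, then the line of direction $\theta$ through the apex meets the closed angle only at the apex. This is a $\theta$-fold, which is excluded.

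It follows that each point of the plane has an open neighbourhood $U$ of one of two kinds. Either $U$ avoids $\partial D$ and lies inside or outside $D$. Or there is a rule $\mu$ such that, for $q-p\in U$, the value $\mu(p,q)$ is zero exactly when $q-p\in\partial D$, and otherwise its sign tells whether $q-p\in D$. There are finitely many sets $D$, and they are compact. So for some $\delta>0$, every open axis-parallel square of side $2\delta$ lies in such a neighbourhood, for each $D$.

Given a configuration, for $A\in\Sc$ and $z\in\Z^2$ let the cell $X_{A,z}$ consist of the vertices $(A,p)$ with $p\in\delta(z+[0,1)^2)$. The point of the vertex $(A,p)$ is $p$. The choice of $\delta$ gives (W2). Order the non-empty cells by shape, and then lexicographically by $z$. An edge between $X_{A,z}$ and $X_{B,z+w}$ is possible only for $w$ in a fixed finite set. For each $(A,B,w)$, the partial map $X_{A,z}\mapsto X_{B,z+w}$ is strictly increasing. This gives (W1).
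\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We first check that circular arc graphs have $(\Delta,4)$-representations, where $\Delta$ is the standard basis. Identify the circle with $[0,1)$, and assume that all endpoints are distinct and non-zero. Give the arc $u$ from $l_u$ to $r_u$ the point $(l_u,r_u)$. Let $X_1$ consist of the arcs avoiding $0$, and $X_2$ of the others. The cell $X_2$ is a clique. Arcs $u,v\in X_1$ meet if and only if $\min(r_u-l_v,\,r_v-l_u)>0$. Arcs $u\in X_1$ and $v\in X_2$ meet if and only if $\min(l_u-r_v,\,l_v-r_u)<0$. Both functions are wedges.

With Lemma~\ref{lem:rep}, Theorem~\ref{thm:wedge} now gives $3\Rightarrow1$ in all cases. The implications $1\Rightarrow2\Rightarrow3$ and the claim on model checking follow from Theorem~\ref{thm:known}(a), (b), and (d).
\end{proof}

\section{Obstructions to delineation}\label{sec:obstructions}

\subsection{Construction}

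The following graphs are a more flexible version of the graphs $H_\sigma^\ell$ of \cite{GKM}. Let $\ell\ge4$, and let $\sigma$ be a permutation of $[n]$. An \emph{$(\ell,\sigma)$-bundle} is any graph made of \emph{layers} $L_k=\{v_{k,1},\dots,v_{k,n}\}$, for $0\le k\le\ell+1$, such that:
\begin{enumerate}[nosep,label=(B\arabic*)]
\item $v_{0,j}v_{1,i}$ is an edge exactly when $\sigma(i)\le j$, and $v_{\ell,i}v_{\ell+1,j}$ exactly when $i\le j$.
\item For $1\le k<\ell$, $v_{k,i}v_{k+1,j}$ is an edge exactly when $i=j$. For $k=1$, the complement of this matching is also allowed.
\item Each layer is a clique or a stable set. The layer $L_0$ is complete or anticomplete to each $L_k$ with $k\ge2$. Any other two non-consecutive layers are anticomplete.
\end{enumerate}
A class \emph{has all bundles} if it contains an $(\ell,\sigma)$-bundle for every even $\ell\ge4$ and every $\sigma$.

\begin{lemma}\label{lem:bundles}
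A hereditary class that has all bundles is not delineated.
\end{lemma}

\begin{proof}
Fix $\ell$, and colour the layers. Comparing neighbourhoods in $L_0$ defines the order of $L_1$ by $\sigma(i)$. Following the matchings to $L_\ell$, and comparing neighbourhoods in $L_{\ell+1}$, defines its order by $i$. So one transduction, depending only on $\ell$, yields the permutation graph of $\sigma$ from any $(\ell,\sigma)$-bundle. By Theorem~\ref{thm:known}(a), the class contains, for some $\sigma$, an $(\ell,\sigma)$-bundle $G_\ell$ of twin-width at least $\ell$. It remains to show that the graphs $G_\ell$ form a monadically dependent class, as then so does their hereditary closure.

Obtain $G'_\ell$ from $G_\ell$ by deleting the edges between $L_0$ and the layers $L_k$ with $k\ge2$, and complementing between $L_1$ and $L_2$ if needed to get a matching. One fixed transduction recovers $G_\ell$, by complementing between two pairs of marked sets.

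A ball of radius $r$ in $G'_\ell$ lies within $2r+1$ consecutive layers. If $\ell\ge2r$, these layers omit $L_0$ or $L_{\ell+1}$, and they induce a graph of clique-width $O(r)$. Indeed, if $L_0$ is omitted, add at step $i$ all the vertices $v_{k,i}$, using for each layer one label for the new vertex and one for the old ones. If $L_{\ell+1}$ is omitted, add at step $j$ the vertices $v_{0,j}$ and $v_{k,\sigma^{-1}(j)}$ instead. Only finitely many of the graphs have $\ell<2r$. So the graphs $G'_\ell$ have bounded local clique-width, and Theorem~\ref{thm:known}(c) applies.
\end{proof}

In the constructions below, note that sufficiently close translates of one convex or pure shape $A$ form a clique or a stable set. This is because either $0\in\inter D(A,A)$ or $D(A,A)=\varnothing$.

\subsection{Curved shapes and higher dimensions}

\begin{lemma}\label{lem:curved}
Let $A,B\subset\R^d$ be convex partners such that either $A=B$, or both have empty interior. If $d\ge3$, or if $D=A-B$ is not a polytope, then $\Gc(\{A,B\})$ has all bundles.
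\end{lemma}

\begin{proof}
We may assume that $0\in\inter D$. Call a unit vector $\nu$ \emph{generic} if $\ip{\nu}{\cdot}$ has a unique maximiser $x(\nu)$ and a unique minimiser $y(\nu)$ on $D$. Almost all unit vectors are generic. We claim that there are distinct points $u_i\in\partial D$ and generic vectors $\nu_i$, for $i\ge1$, such that
\begin{equation}\label{eq:seq}
u_i\to u,\qquad\nu_i\to\nu,\qquad\ip{\nu}{u}>0,\qquad\ip{\nu_i}{u_i}\ge\ip{\nu_i}{u_j}\ \text{ for all }i,j.
\end{equation}
If $D$ is not a polytope, then $x(\cdot)$ takes infinitely many values, since otherwise $D$ would have the same support function as their convex hull. We take distinct points $u_i=x(\nu_i)$ and pass to a convergent subsequence. If $D$ is a polytope and $d\ge3$, take $u$ in the relative interior of a facet, and a generic $\nu$ with $\ip{\nu}{u}>0$. The facet has dimension at least $2$, so it contains a segment through $u$ orthogonal to $\nu$. We take $u_i\to u$ on this segment, and $\nu_i=\nu$. This proves the claim.

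Passing to a subsequence, $x_i=x(\nu_i)$ and $y_i=y(\nu_i)$ converge to points $x$ and $y$. Then $h^+=\ip{\nu}{x}$ and $h^-=\ip{\nu}{-y}$ are the maxima of $\ip{\nu}{\cdot}$ on $D$ and on $-D$, and both are positive. Fix an even $\ell\ge4$. Even layers will have shape $A$, and odd layers shape $B$. Let $D_k=D$ for even $k$, and $D_k=-D$ for odd $k$.

\emph{The paths.} Let $z_{1,i}=u_i$. For $1\le k<\ell$, let the \emph{step} $z_{k+1,i}-z_{k,i}$ be the unique maximiser of $\ip{\nu_i}{\cdot}$ on $D_k$, that is, $x_i$ or $-y_i$. For $i\ne j$, comparing term by term gives $\ip{\nu_i}{z_{k,i}-z_{k,j}}\ge0$. Moreover $z_{k,i}\ne z_{k,j}$: otherwise equality would hold in each term, forcing the steps to coincide, and then $u_i=u_j$. Thus $z_{k+1,i}-z_{k,j}$ differs from the unique maximiser of $\ip{\nu_i}{\cdot}$ on $D_k$, and has at least the same value. Hence
\[ z_{k+1,i}-z_{k,j}\in D_k\quad\text{if and only if}\quad i=j. \]
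Put $z_k=\lim_i z_{k,i}$ and $z_0=0$.

\emph{The last layer.} The vectors $e_i=z_{\ell,i}-z_\ell$ are distinct and tend to $0$. We may assume that they are non-zero and that $e_i/|e_i|\to\theta$. The line $x/2+\R\theta$ passes through $\inter D$. One of its two points on $\partial D$, say $w$, has $\ip{\nu}{w}\ge h^+/2>0$. Put $z_{\ell+1}=z_\ell+w$.

For large $i$ we have $-e_i\in\inter D$. So there is a unique $t_i>0$ with $t_iw-e_i\in\partial D$, and $t_i\to1$. For large $i$, the line $w+\R e_i$ contains an interior point of $D$ near $x/2$. Its second boundary point is then at distance bounded away from $0$ from $w$, so $w-e_i\notin\partial D$ and $t_i\ne1$. We may therefore assume that the $t_i$ are distinct.

\emph{Non-consecutive layers.} The increment $\ip{\nu}{z_{k+1}-z_k}$ is positive for all $0\le k\le\ell$. For $1\le k<\ell$, it equals $h^+$ if $k$ is even and $h^-$ if $k$ is odd. Let $k'\ge k+2$. If $A=B$, then $h^+=h^-$, and $\ip{\nu}{z_{k'}-z_k}>h^+$. If $A\ne B$, only odd $k'-k$ matters. One of the increments with index $k$ or $k+2$ then already equals the maximum of $\ip{\nu}{\cdot}$ on $D_k$, because $\ell\ge4$. In both cases $z_{k'}-z_k\notin D_k$. Layers placed near $z_k$ and $z_{k'}$ are thus anticomplete.

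\emph{The bundle.} Given $\sigma$, choose $n$ sufficiently large indices, and rename them $1,\dots,n$ so that $t_1>\dots>t_n$. Place $v_{\ell+1,j}$ at $z_\ell+\tau_jw$, with $\tau_j$ slightly below $t_j$. For a small $\delta>0$, place $v_{k,i}$ at $z_{k,i}+\delta\sigma(i)u$ for $1\le k\le\ell$, and $v_{0,j}$ at $\delta(j+\frac12)u$. Since $u_i-u\in\inter D$, the point
\[ u_i+\delta\bigl(\sigma(i)-j-\tfrac12\bigr)u \]
is in $\inter D$ if $\sigma(i)\le j$, and outside $D$ otherwise. Finally, shorten all steps of the paths slightly, so that they lie in $\inter D_k$. If $\delta$ and these changes are small enough, no other adjacency is affected. We obtain a configuration whose graph is an $(\ell,\sigma)$-bundle.
\end{proof}

\subsection{Folds}

The two remaining constructions share all layers except $L_0$ and $L_1$. We call $\ip{\nu}{p}$ the \emph{$\nu$-height} of $p$, and write $h_B(\nu)$ for the largest $\nu$-height of a point of $B$.

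\begin{lemma}\label{lem:tail}
Let $\Sc$ be a set of pure shapes, let $B\in\Sc$ have a partner in $\Sc$, and let $\ell\ge4$. For all non-zero $\nu$ outside finitely many lines, and all non-zero $\theta\perp\nu$, there are shapes $B_2=B,B_3,\dots,B_{\ell+1}$ in $\Sc$, points $z_2=0,z_3,\dots,z_{\ell+1}$, and $\eps>0$ such that:
\begin{enumerate}[nosep]
\item For $k\ge3$, all points of $B_k+z_k$ have $\nu$-height at least $h_B(\nu)$.
\item For all $0<s_1<\dots<s_n<\eps$, there are points $z'_k$ arbitrarily close to $z_k$, with $z_2'=0$, such that the pairs $v_{k,i}=(B_k,z'_k+s_i\theta)$ form a configuration with the adjacencies of the layers $L_2,\dots,L_{\ell+1}$ of a bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
A shape with a partner has a partner that is not a point, since any partner of a point is a region, and so is its own partner. Let $B_{k+1}$ be such a partner of $B_k$. Choose $\nu$ so that each $B_k$ has a unique highest point and a unique lowest point. Stack the shapes so that the lowest point of $B_{k+1}+z_{k+1}$ is the highest point of $B_k+z_k$. For $k\ge3$, the highest point of $B_k$ is strictly above its lowest point. Hence non-consecutive shapes are disjoint, and item~1 holds.

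The vector $x_k=z_{k+1}-z_k$ is the unique highest point of $D_k=D(B_k,B_{k+1})$. So $x_k+(s_j-s_i)\theta\notin D_k$ for $i\ne j$. For $k<\ell$, replacing $x_k$ by a close enough interior point of $D_k$ gives the matchings.

It remains to adjust the last layer. All sides of $D_\ell$ at $x_\ell$ point strictly downwards. A line of direction $\theta$ passing just below $x_\ell$ enters $D_\ell$ through one of them. Redefine $z_{\ell+1}=z_\ell+w$, where $w$ is in the relative interior of this side, and close enough to $x_\ell$ to preserve item~1 and the disjointness. If $\eps$ and then $\delta>0$ are small, the point $w+(s_j-s_i+\delta)\theta$ is in $\inter D_\ell$ for $i\le j$, and outside $D_\ell$ for $i>j$. We take $z'_{\ell+1}=z'_\ell+w+\delta\theta$.
\end{proof}

\begin{lemma}\label{lem:fold}
If a set $\Sc$ of pure shapes is not fold-free, then $\Gc(\Sc)$ has all bundles.
\end{lemma}

\begin{proof}
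Say that $A$ \emph{sees} the unit vector $\theta$ if $D(A,C)$ has a side parallel to $\theta$ for some $C\in\Sc$. By assumption, there is a $\theta$-fold for some $\theta$ which is seen by some shape.

\emph{Choosing the fold.} We first find a $\theta$-fold of some $D(A,B)$ such that both $A$ and $B$ see $\theta$. If all shapes with a partner see $\theta$, then the given fold will do.

Suppose that a region $R$ sees $\theta$. If $D(R,R)$ has a $\theta$-fold, take $A=B=R$. Otherwise, one of the two supporting lines of $R$ parallel to $\theta$ contains a segment of $R$. Indeed, if both met $R$ in finite sets, then so would those of $R-R$, and any contact point would be a $\theta$-fold. It follows that $X-R$ has a side parallel to $\theta$ for every $X\in\Sc$, so all shapes see $\theta$.

Suppose that no region sees $\theta$. Then $\Sc$ contains a segment $S$ parallel to $\theta$. All partners of $S$ see $\theta$, so $\Sc$ has no regions. Each shape with a partner is thus a segment, which is parallel to $\theta$ or a partner of $S$. Either way it sees $\theta$.

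\emph{The layers $L_1$ and $L_2$.} Let $v$ be the chosen fold. Near $v$, the set $D(A,B)$ coincides with $v+T$ for a cone $T$. For one of the unit vectors $\nu\perp\theta$, the line $\{\nu+a\theta:a\in\R\}$ crosses $\partial T$ at parameters $a_1<\dots<a_r$ with $r\ge2$. Membership in $T$ switches at each of them. Put $a_0=-\infty$. Choose $a\in(a_{r-2},a_{r-1})$, and $b>0$ with $a+b\in(a_{r-1},a_r)$. Define the orthogonal vectors
\[ \theta'=\nu+a\theta\qquad\text{and}\qquad\nu'=\theta-a\nu. \]
We choose $a$ so that Lemma~\ref{lem:tail} applies to $\nu'$, for both $A$ and $B$.

Let $0<s_1<\dots<s_n$, where $s_n$ and all ratios $s_i/s_{i+1}$ are sufficiently small. Put $v_{1,i}=(A,-bs_i\theta)$ and $v_{2,j}=(B,v+s_j\theta')$. The difference of their positions is
\[ v+s_j\bigl(\nu+(a+bs_i/s_j)\theta\bigr). \]
The parameter $a+bs_i/s_j$ lies in $(a_{r-2},a_{r-1})$ if $i<j$, in $(a_{r-1},a_r)$ if $i=j$, and beyond $a_r$ if $i>j$. So $L_1$ and $L_2$ are joined by a matching or by its complement.

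We also need all of $L_1$ to lie strictly below the $\nu'$-height $h_{B+v}(\nu')$. If $h_A(\nu')\le h_{B+v}(\nu')$, this holds because $\ip{\nu'}{\theta}=1$. Otherwise, exchange $A$ and $B$, and negate $v,T,\theta,\nu,\theta'$, but keep $\nu'$. The previous paragraph remains valid. Now $h_A(\nu')<h_{B+v}(\nu')$, so the property holds when $s_n$ is small.

\emph{The layers $L_3,\dots,L_{\ell+1}$.} Apply Lemma~\ref{lem:tail} to $B,\nu',\theta'$, and translate all the points $z_k,z'_k$ by $v$. By item~1 of that lemma, $L_1$ is anticomplete to $L_k$ for $k\ge3$, provided that each $z'_k$ is close enough to $z_k$.

\emph{The layer $L_0$.} Take $C\in\Sc$ and a side of $D(A,C)$ parallel to $\theta$, with outer normal $\xi\in\{-\nu,\nu\}$. Choose $w$ in its relative interior so that, for each $k\ge2$, the point $w-z_k$ lies on no side of $D(B_k,C)$ that is not parallel to $\theta$. This excludes finitely many points, and does not depend on the $s_i$. For a small $\delta>0$, move $v_{1,i}$ by $-\delta\sigma(i)\xi$, and put $v_{0,j}=(C,w-\delta(j+\frac12)\xi)$. The difference of their positions is
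\[ w+bs_i\theta+\delta\bigl(\sigma(i)-j-\tfrac12\bigr)\xi, \]
so they are adjacent exactly when $\sigma(i)\le j$.

Finally let $k\ge2$. If $w-z_k\notin\partial D(B_k,C)$, then $L_0$ is complete or anticomplete to $L_k$, since $s_n$ is small. Otherwise $w-z_k$ is in the relative interior of a side parallel to $\theta$. Adjacency of $v_{k,i}$ and $v_{0,j}$ is then decided by the sign of
\[ \ip{\nu}{z_k-z'_k-s_i\theta'-\delta(j+\tfrac12)\xi}=-s_i+O\bigl(|z_k-z'_k|+n\delta\bigr). \]
We choose the $z'_k$ and $\delta$ last, so that this is negative for all $i,j$. This proves (B3).
\end{proof}

\subsection{Infinitely many shapes}

\begin{lemma}\label{lem:infinite}
Let $\Sc$ be an infinite non-trivial set of convex polygonal shapes, such that all non-empty sets $D(A,B)$ have the same outer normals. Then $\Gc(\Sc)$ has all bundles.
\end{lemma}

\begin{proof}
Let $N$ be the common set of normals. As $\Sc$ is non-trivial, it contains a polygon or two non-parallel segments. So each shape other than the point has a partner other than the point, and the normals of its sides belong to $N$. Hence infinitely many shapes $A_1,A_2,\dots$ have the same normals. They are all polygons or all parallel segments, and they have a common partner $B$ which is not a point.

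Apply Lemma~\ref{lem:tail} to $B$, with a unit vector $\nu\notin N$. Let $x_i$ be the unique highest point of $A_i-B$, and let $E_i=A_i-B-x_i$. The polygons $E_i$ all have normals $N$ and highest point $0$. They are pairwise distinct, because support functions add and no two $A_i$ are translates.

List the side lengths of $E_i$ counterclockwise from $0$, and consider the first position in the list at which infinitely many values occur. After passing to an infinite subfamily, the lengths at earlier positions do not depend on $i$, and those at this position are distinct. The corresponding sides of the $E_i$ thus start at the same point, have the same direction, and have distinct lengths.

Take a large number of the $E_i$, numbered by decreasing length of this side. A point just before the end of the side of $E_j$ lies in the relative interior of the side of $E_i$ for $i\le j$, and outside $E_i$ for $i>j$. Near it, there is an open set of points that lie in $\inter E_i$ for $i\le j$, and outside $E_i$ for $i>j$. Choose $q_j$ in this set generically, so that $q_j-z_k\notin\partial D(B_k,B)$ and $q_j-q_{j'}\notin\partial D(B,B)$ for all $k$ and all $j'\ne j$.

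By the pigeonhole principle and Ramsey's theorem, we can keep $n$ indices such that the vertices $(B,q_j)$ form a clique or a stable set, and all have the same adjacency to each $(B_k,z_k)$. Renumber them $1,\dots,n$ in order. For small $0<s_1<\dots<s_n$, take the layers $L_2,\dots,L_{\ell+1}$ from Lemma~\ref{lem:tail}, and put
\[ v_{0,j}=(B,q_j),\qquad v_{1,i}=(A_{\sigma(i)},\,-x'_{\sigma(i)}+s_i\theta), \]
where $x'_i$ is an interior point of $A_i-B$ close enough to $x_i$.

Then $v_{0,j}v_{1,i}$ is an edge exactly when $q_j\in E_{\sigma(i)}$, that is, when $\sigma(i)\le j$. As $x_i$ is the unique highest point of $A_i-B$, the layers $L_1$ and $L_2$ are joined by a matching. The highest point of each $A_i-x_i$ is the lowest point of $B$, so $L_1$ is anticomplete to $L_k$ for $k\ge3$. If the $A_i$ are polygons, then the sets $A_i-x_i$ have the same angle at this common vertex, so their interiors meet and $L_1$ is a clique. If they are parallel segments, then $L_1$ is a stable set. The graph is therefore an $(\ell,\sigma)$-bundle.
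\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:polygonal}]
The first claim is part of Theorem~\ref{thm:algo}. The converse follows from Lemmas~\ref{lem:fold} and~\ref{lem:bundles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemma~\ref{lem:bundles}, in each negative case it suffices to find all bundles. Let first $d\ge3$. If some shape $A$ has non-empty interior, apply Lemma~\ref{lem:curved} with $B=A$. Otherwise, apply it to any two partners.

Let $d=2$. A convex shape $A$ that is not polygonal has non-empty interior, and $A-A$ is not a polygon, since Minkowski summands of polygons are polygonal. In that case condition~3 fails, and Lemma~\ref{lem:curved} applies. So assume that all shapes are polygonal. Being convex, they are pure.

A convex polygon has no $\theta$-fold if and only if both unit vectors orthogonal to $\theta$ are among its outer normals. Since $D(B,A)=-D(A,B)$, it follows that $\Sc$ is fold-free if and only if condition~3 holds. If condition~3 fails, apply Lemma~\ref{lem:fold}. If it holds and $\Sc$ is infinite, apply Lemma~\ref{lem:infinite}. If it holds and $\Sc$ is finite, then $\Gc(\Sc)$ is delineated by Theorem~\ref{thm:polygonal}.
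\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For a convex polygon $K$, the outer normals of $\lambda K-\lambda'K$ are those of $K$ together with their opposites, for all $\lambda,\lambda'>0$. With Theorem~\ref{thm:convex}, this gives item~1. When all sides are horizontal or vertical, the set of shapes is fold-free, which gives item~3 and, with Theorem~\ref{thm:convex}, item~2. For squares $A,B$ of different orientations, $A-A$ has four sides and $A-B$ has eight. For a triangle $T$, the set $T-T$ has six sides and $T-(-T)$ has three. This gives item~4.
\end{proof}

\begin{thebibliography}{99}

\bibitem{tww8}
É.~Bonnet, D.~Chakraborty, E.~J.~Kim, N.~Köhler, R.~Lopes, and S.~Thomassé.
Twin-width VIII: delineation and win-wins.
In \emph{IPEC 2022}. arXiv:2204.00722.

\bibitem{localcw}
É.~Bonnet, J.~Dreier, J.~Gajarský, S.~Kreutzer, N.~Mählmann, P.~Simon, and S.~Toruńczyk.
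Model checking on interpretations of classes of bounded local cliquewidth.
In \emph{LICS 2022}. arXiv:2202.13014.

\bibitem{tww4}
É.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomassé, and S.~Toruńczyk.
Twin-width IV: ordered graphs and matrices.
\emph{J.~ACM} 71(3), 2024. arXiv:2102.03117.

\bibitem{tww1}
É.~Bonnet, E.~J.~Kim, S.~Thomassé, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J.~ACM} 69(1), 2022.

\bibitem{DMT24}
J.~Dreier, N.~Mählmann, and S.~Toruńczyk.
Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes.
In \emph{STOC 2024}. arXiv:2403.15201.

\bibitem{DMT26}
J.~Dreier, N.~Mählmann, and S.~Toruńczyk.
First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem{GKM}
C.~Geniet, G.~Kim, and L.~Meijer.
First-order logic and twin-width for some geometric graphs.
In \emph{SoCG 2026}, LIPIcs 367, 51:1--51:16. arXiv:2512.21896.

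\bibitem{GT}
M.~Grohe and G.~Turán.
Learnability and definability in trees and similar structures.
\emph{Theory Comput. Syst.} 37(1), 2004.

\bibitem{HP}
P.~Hliněný and F.~Pokrývka.
Twin-width and limits of tractability of FO model checking on geometric graphs.
arXiv:2204.13742, 2022.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J.~Combin. Theory Ser.~A} 107(1), 2004.

\bibitem{Morton}
G.~M.~Morton.
A computer oriented geodetic data base and a new technique in file sequencing.
Technical report, IBM, Ottawa, 1966.

\end{thebibliography}

\end{document}
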